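# Weyl groups of restricted Lie algebras are reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bois, Farnsteiner and Shu proved that the toral stabilizer of a restricted simple Lie algebra of Cartan type is $\mathrm{GL}_\mu(\mathbb F_p)$. We prove that the toral stabilizer of every restricted Lie algebra, in every characteristic, is generated by pseudo-reflections, and that its invariant subtori are exactly those cut out by $p$-ideals. For $p>3$ we compute it for the $p$-envelope of every simple Lie algebra. It is a classical Weyl group, $\mathrm{GL}_\mu(\mathbb F_p)$, $\mathrm{SL}_\mu(\mathbb F_p)$ or $\mathrm{Sp}_\mu(\mathbb F_p)$. We also prove the Chevalley restriction theorem for the contact algebras.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. All Lie algebras and modules are finite-dimensional. Let $\mathfrak g$ be a restricted Lie algebra and $\mathfrak t\subseteq\mathfrak g$ a torus of maximal dimension $\mu=\mu(\mathfrak g)$. The toral elements $V=\{t\in\mathfrak t: t^{[p]}=t\}$ form an $\mathbb F_p$-form of $\mathfrak t$, and $\mathrm{Aut}_p(\mathfrak t)=\mathrm{GL}(V)$.

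Let $\mathcal T$ be the scheme of restricted embeddings $\mathfrak t\to\mathfrak g$, and let $\mathcal X$ be its component through the inclusion $\iota$. The *toral stabilizer* is
$$S=S(\mathfrak g,\mathfrak t)=\{w\in \mathrm{GL}(V):\mathcal Xw=\mathcal X\}.$$
Up to conjugacy it does not depend on $\mathfrak t$, and we also write $S(\mathfrak g)$.

For a simple Lie algebra $L$, let $L_p$ be its $p$-closure in $\mathrm{Der}\,L$. Put $G=\mathrm{Aut}_p(\mathfrak g)^\circ$, and let $\Sigma$ be the closure of the set of semisimple elements of $\mathfrak g$.

### Previous results

* Farnsteiner [Fa] introduced $S$. He showed that it is the Weyl group for Lie algebras of connected algebraic groups when $p>3$, and a $p$-group when $\mathfrak g$ is solvable.
* Building on Premet's work on $W(n)$ [P2], Bois, Farnsteiner and Shu [BFS] proved that $S=\mathrm{GL}(V)$ for the restricted Cartan type algebras $W,S,H,K$ ($p\ge3$) and for the restricted Melikian algebra.
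* For $p>3$, Chang [Ch] obtained $S=\mathrm{GL}(V)$ for $W(m;\underline n)_p$. Using the classification of simple algebras of toral rank two, he also showed that $\mathfrak g$ is solvable if $S$ is a $p$-group. He asked when $S$ is trivial [Ch, Question 4.6].
* The isomorphism $k[\Sigma]^G\cong k[\mathfrak t]^{\mathrm{GL}(V)}$ was proved in [BFS] for types $W,S,H$. Invariants of types $S$ and $H$ were studied further in [WCL, We]. The method of [BFS] needs a dense orbit of tori, and [BFS] shows that type $K$ has none.

### New results

A *pseudo-reflection* is an element $w\in\mathrm{GL}(V)$ such that $w-1$ has rank one. It is a *transvection* if $\det w=1$. We write $[S,V]$ for the span of all $wv-v$ with $w\in S$ and $v\in V$, and $O_p(S)$ for the largest normal $p$-subgroup of $S$.

**Theorem A.** *Let $\mathfrak g$ be any restricted Lie algebra, with $p$ arbitrary.*

1. *$S$ is generated by pseudo-reflections.*
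2. *A subtorus of $\mathfrak t$ is $S$-stable if and only if it equals $\mathfrak t\cap\mathfrak n$ for a $p$-ideal $\mathfrak n$.*
3. *$[S,V]=V\cap\mathfrak i$, where $\mathfrak i$ is the $p$-subalgebra generated by the root spaces.*
4. *For every $p$-ideal $\mathfrak n$, the natural map $S(\mathfrak g)\to S(\mathfrak n)\times S(\mathfrak g/\mathfrak n)$ is surjective. Its kernel is an elementary abelian $p$-group.*
5. *$S/O_p(S)$ is the direct product of the groups $S(L_p)$, where $L_p$ runs through the nonabelian factors of a restricted composition series of $\mathfrak g$. Each $S(L_p)$ is a nontrivial irreducible linear group.*

Theorem 3.1 and formula (4.2) describe the generators in (1).

Let $A\neq0$ be a finite $\mathbb F_p$-vector space, and let $f:A\times A\to k$ be alternating and biadditive with zero radical. The *Block algebra* $L(A,0,f)$ is the simple Lie algebra with basis $u_\alpha$ ($0\ne\alpha\in A$) and bracket $[u_\alpha,u_\beta]=f(\alpha,\beta)u_{\alpha+\beta}$, where $u_0=0$. Call $f$ *rational* if it is a scalar multiple of an $\mathbb F_p$-valued form.

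**Theorem B.** *Let $p>3$, let $L$ be any simple Lie algebra, and let $\mu=\mu(L_p)$. Then $S(L_p)$ is as follows.*

| $L$ | $S(L_p)$ |
|---|---|
| classical | the Weyl group |
| $L(A,0,f)$, $f$ rational | $\mathrm{Sp}_\mu(\mathbb F_p)$ |
| $L(A,0,f)$, $f$ not rational | $\mathrm{SL}_\mu(\mathbb F_p)$ |
| the filtered special algebra $\mathsf S(m;\underline n;\Phi(\tau))^{(1)}$, $m\geq3$ | $\mathrm{SL}_\mu(\mathbb F_p)$ |
| every other simple Lie algebra | $\mathrm{GL}_\mu(\mathbb F_p)$ |

Together, Theorems A and B determine $S/O_p(S)$ for every restricted Lie algebra when $p>3$.

For $H(2;\underline1;\Phi(\tau))^{(1)}$, which is the Block algebra with $\dim A=2$, we obtain $\mathrm{SL}_2(\mathbb F_p)$. This corrects the value $\mathrm{GL}_2(\mathbb F_p)$ in [Ch, Lemma 2.5]. The argument there applies [BFS, Theorem 1.5] to the full automorphism group, whereas that theorem concerns the identity component.

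**Theorem C.** *Let $p\ge3$, let $\mathfrak g=K(2r+1)$ be the restricted simple contact algebra, and let $\mathfrak t$ be any torus of dimension $r+1$. Restriction is an isomorphism*
$$k[\Sigma]^G\xrightarrow{\ \sim\ }k[\mathfrak t]^{\mathrm{GL}_{r+1}(\mathbb F_p)}.$$
*Moreover, every invariant extends to an element of $k[\mathfrak g]^G$.*

**Corollary D.**

1. *In every characteristic, $\mathfrak g$ is solvable if and only if $S$ is a $p$-group.*
2. *$S=1$ if and only if every element of $\mathfrak i$ is $p$-nilpotent. This answers Chang's question.*
3. *Let $L$ be simple. Suppose that $p>3$ and $L$ is nonclassical, or that $p=2$ and $\mu(L_p)$ is odd. Then in any restricted $L_p$-module, all $p^\mu-1$ nonzero characters of $\mathfrak t$ have the same multiplicity.*

The proof of Theorem A uses no classification results.

## 2. The toral stabilizer as a Galois group

Let $\Lambda=\mathrm{Hom}(V,\mathbb F_p)\subset\mathfrak t^*$ be the character group. Write $\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\ne0}\mathfrak g_\alpha$, where $\mathfrak h=C_{\mathfrak g}(\mathfrak t)$. The semisimple part of $x$ is denoted $x_s$. By maximality of $\mathfrak t$, every semisimple element of $\mathfrak h$ lies in $\mathfrak t$.

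Subtori $\mathfrak s\subseteq\mathfrak t$ correspond to subspaces of $V$. Let $\mathfrak s^\perp\subseteq\Lambda$ be the annihilator of $\mathfrak s$. An element $s\in\mathfrak s$ *generates* $\mathfrak s$ as a $p$-algebra exactly when every $\lambda\in\Lambda$ vanishing at $s$ lies in $\mathfrak s^\perp$. The generators form a dense open subset of $\mathfrak s$.

We use the following facts from [FV, Fa, BFS].

* **(F1)** $\mathcal T$ is smooth and affine of dimension $\dim\mathfrak g-\dim\mathfrak h$, and $\mathrm{GL}(V)$ permutes its components transitively. The algebra $\mathfrak h$ is nilpotent. [BFS, §1]
* **(F2)** If $\mathfrak a$ is a $p$-subalgebra containing $\mathfrak t$, then $S(\mathfrak a,\mathfrak t)\subseteq S$. [BFS, Lemma 2.1]
* **(F3)** Let $\mathfrak n$ be a $p$-ideal and $\mathfrak s=\mathfrak t\cap\mathfrak n$. Then $\mathfrak s$ and $\mathfrak t/\mathfrak s$ are tori of maximal dimension in $\mathfrak n$ and $\mathfrak g/\mathfrak n$, and $\varphi^{-1}(\mathfrak n)=\mathfrak s$ for all $\varphi\in\mathcal X$. The group $S$ preserves $\mathfrak s$. It acts on $\mathfrak s$ and $\mathfrak t/\mathfrak s$ by elements of $S(\mathfrak n)$ and $S(\mathfrak g/\mathfrak n)$. [BFS, Proposition 2.3 and its proof]
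* **(F4)** For a restricted $\mathfrak g$-module and $\lambda\in\Lambda$, the $\lambda$-weight spaces for the actions of $\mathfrak t$ through $\varphi\in\mathcal X$ form a vector bundle on $\mathcal X$. In particular, weight multiplicities are $S$-invariant. [BFS, Theorem 6.1.1 and its proof]

If $\mathfrak g$ is nilpotent, then $\mathcal X$ is a point and $S=1$.

For $z\in\mathfrak g$, the map $1+\epsilon\,\mathrm{ad}\,z$ is a restricted automorphism of $\mathfrak g\otimes k[\epsilon]/(\epsilon^2)$. Hence
$$\mathrm{ad}\,z\circ\varphi\ \text{ is tangent to the smooth variety }\mathcal X\text{ at }\varphi.\tag{2.1}$$

Following [Fa], put
$$\mathcal V=\{(\varphi,x)\in\mathcal X\times\mathfrak g:[x,\varphi(\mathfrak t)]=0\},\qquad \pi(\varphi,x)=x.$$
This is a vector bundle on $\mathcal X$, so it is smooth and irreducible of dimension $\dim\mathfrak g$. The group $S$ acts on it by $w(\varphi,x)=(\varphi w^{-1},x)$.

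Fix $q=p^N$ with $N\ge\dim\mathfrak g$, and write $x^{[q]}$ for the $N$-th iterate of the $p$-map. The element $x^{[q]}=x_s^{[q]}$ is semisimple. We therefore have a surjective $S$-equivariant morphism
$$\eta:\mathcal V\to\mathfrak t,\qquad \eta(\varphi,x)=\varphi^{-1}(x^{[q]}).$$
For $\lambda\in\Lambda$ put $\tilde\lambda=\lambda\circ\eta$. This function is homogeneous of degree $q$ in $x$.

**Lemma 2.1.** *The extension $k(\mathcal V)/k(\mathfrak g)$ is Galois with group $S$. It is the splitting field of $\Pi(X)=\prod_{\lambda\in\Lambda}(X-\tilde\lambda)$.*

*Proof.* Let $t$ generate $\mathfrak t$. By (2.1), the image of $d\pi$ at $(\iota,t)$ contains $\mathfrak h+[\mathfrak g,t]=\mathfrak g$. So $\pi$ is generically étale.

On a dense open subset of $\mathcal V$, the element $x^{[q]}$ generates $\varphi(\mathfrak t)$. The fibre of $\pi$ through such a point consists of the $(\psi,x)$ with $\psi\in\mathcal X$ and $\psi(\mathfrak t)=\varphi(\mathfrak t)$. This is a free $S$-orbit, which proves the first claim. The second follows because $S$ permutes the $\tilde\lambda$ faithfully. ∎

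The polynomial $\Pi$ is a variant of Premet's generic $p$-polynomial [P1].

The restricted enveloping algebra $U_0(\mathfrak g)$ is free over $U_0(\varphi(\mathfrak t))$ of rank $p^{\dim\mathfrak g-\mu}$. So a suitable direct sum $M$ of copies of $U_0(\mathfrak g)$ is a faithful module in which every $\lambda\in\Lambda$ has multiplicity $q$. On $\mathcal V$ we then have
$$P(T,x):=\det(T-x_M)=\prod_{\lambda\in\Lambda}(T^q-\tilde\lambda).\tag{2.2}$$

Let $B$ be the integral closure of $k[\mathfrak g]$ in $k(\mathcal V)$, and let $Y=\mathrm{Spec}\,B$. Since $\mathcal V$ is normal, $\pi$ factors as
$$\mathcal V\xrightarrow{\ \nu\ }Y\xrightarrow{\ \rho\ }\mathfrak g .$$
The map $\rho$ is finite and surjective, and its fibres are the $S$-orbits. Scaling $x$ gives $B$ a nonnegative grading with $B_0=k$. By (2.2), each $\tilde\lambda$ lies in $B$. Thus $\eta$ factors through $Y$, and (2.2) holds on $Y$.

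**Lemma 2.2.** *For $f\in k[\mathfrak t]^S$ there is $\hat f\in k[\mathfrak g]$ with $\hat f\circ\pi=f\circ\eta$. It satisfies $\hat f(t)=f(t^{[q]})$ for $t\in\mathfrak t$. It is constant on every connected subset of $\mathfrak g$ on which $x\mapsto P(T,x)$ takes finitely many values. In particular, it is $G$-invariant.*

*Proof.* We have $f\circ\eta\in B^S=k[\mathfrak g]$, and evaluation at $(\iota,t)$ gives the formula. By (2.2), the polynomial $P(T,\rho(y))$ determines $\eta(y)$ up to finitely many possibilities. So $\hat f$ takes finitely many values on the given connected set, and is constant there. Finally, $P$ is $G$-invariant because twisting $M$ by an automorphism gives an isomorphic module. ∎

## 3. Generation by pseudo-reflections

For $0\neq\alpha\in\Lambda$ and $\varphi\in\mathcal X$, define the 1-section and its group by
$$\mathfrak g_\varphi(\alpha)=C_{\mathfrak g}(\varphi(\ker\alpha)),\qquad S_{\alpha,\varphi}=\varphi^{-1}\,S(\mathfrak g_\varphi(\alpha),\varphi(\mathfrak t))\,\varphi .$$
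We omit $\varphi$ from the notation when $\varphi=\iota$.

Thus $w\in S_{\alpha,\varphi}$ exactly when $\varphi$ and $\varphi w^{-1}$ lie in the same component of the variety of embeddings $\mathfrak t\to\mathfrak g_\varphi(\alpha)$. In particular $S_{\alpha,\varphi}\subseteq S$. By (F3), applied to the central ideal $\varphi(\ker\alpha)$, this group fixes $\ker\alpha$ pointwise. The next theorem therefore implies Theorem A(1).

**Theorem 3.1.** *For all $\varphi$ in a dense open subset of $\mathcal X$, the groups $S_{\alpha,\varphi}$, $0\ne\alpha\in\Lambda$, generate $S$.*

This is trivial for $\mu\le1$, so assume $\mu\geq2$. We first bound certain stabilizers for the action of $S$ on $Y$.

**Lemma 3.2.** *Fix $\alpha\ne0$ and put $\mathfrak s=\ker\alpha$. There is a dense open $\mathcal X_\alpha\subseteq\mathcal X$ with the following property. If $\varphi\in\mathcal X_\alpha$, if $s$ generates $\mathfrak s$, and if $w\in S$ fixes $\nu(\varphi,\varphi(s))$, then $w\in S_{\alpha,\varphi}$.*

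*Proof.* Consider the restriction map $\mathcal X\to\mathrm{Hom}_k(\mathfrak s,\mathfrak g)$. Let $F$ be the algebraic closure, inside $k(\mathcal X)$, of the function field of the closure of its image. By [EGA, 4.5.9 and 9.7.7], on some dense open $\mathcal U\subseteq\mathcal X$ the map factors as
$$\mathcal U\xrightarrow{\ a\ }Z\xrightarrow{\ b\ }\mathrm{Hom}_k(\mathfrak s,\mathfrak g).$$
Here $Z$ is a smooth irreducible affine variety with function field $F$, the map $a$ is surjective with irreducible fibres, and $b$ has finite fibres. Put $\mathcal X_\alpha=\bigcap_{w\in S}\mathcal Uw$.

By (F4),
$$\mathcal W=\{(z,x)\in Z\times\mathfrak g:[x,b(z)(\mathfrak s)]=0\}$$
is a vector bundle on $Z$. Over $\mathcal U$, the map $\pi$ is the composite of $c(\varphi,x)=(a(\varphi),x)$ and the projection $\pi':\mathcal W\to\mathfrak g$.

We claim that $(z,b(z)(s))$ is isolated in its $\pi'$-fibre, for every $z\in Z$ and every generator $s$ of $\mathfrak s$. Let $(z',b(z)(s))$ lie in that fibre. Then $b(z')(\mathfrak s)$ commutes with $b(z)(s)$, and hence with $b(z)(\mathfrak s)$. So $b(z')(v)-b(z)(v)$ is toral for each $v\in V\cap\mathfrak s$.

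Now $0$ is isolated among the toral elements of $\mathfrak g$. Indeed, $P(T,\cdot)$ takes finitely many values on them, and is a power of $T$ only at $0$. Hence $b(z')=b(z)$ for all points of the fibre near the given one. Since $b$ has finite fibres, the claim follows.

Thus the open set $\mathcal W^0$ on which $\pi'$ is quasi-finite contains all these points. In particular $\dim\mathcal W\le\dim\mathfrak g$. Since $\pi'c$ is dominant, so is $c$, and
$$k(\mathfrak g)\subseteq k(\mathcal W)\subseteq k(\mathcal V).$$
By Zariski's Main Theorem, $\mathcal W^0$ is an open subset of the normalization of $\mathfrak g$ in $k(\mathcal W)$. So the functions in $B\cap k(\mathcal W)$ separate the points of $\mathcal W^0$.

Let $\varphi,s,w$ be as in the statement. Applying $\eta$ gives $ws^{[q]}=s^{[q]}$, so $w$ is the identity on $\mathfrak s$. Therefore $c(\varphi,\varphi(s))$ and $c(\varphi w^{-1},\varphi(s))$ both lie in $\mathcal W^0$. By hypothesis no function in $B\cap k(\mathcal W)$ separates them, so $a(\varphi)=a(\varphi w^{-1})$.

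This fibre of $a$ is irreducible. Its members agree with $\varphi$ on $\mathfrak s$, so they are embeddings into $\mathfrak g_\varphi(\alpha)$. Hence $w\in S_{\alpha,\varphi}$. ∎

*Proof of Theorem 3.1.* Let $\varphi\in\bigcap_\alpha\mathcal X_\alpha$. Choose a two-dimensional $k$-subspace $E\subseteq\mathfrak t$ that meets each of the finitely many subtori of codimension two only in $0$. Every nonzero $t\in E$ then generates either $\mathfrak t$ or some $\ker\alpha$. Put
$$\tilde E=\{\nu(\varphi,\varphi(t)):t\in E\}.$$
This is the image of a section of $\rho$ over $\varphi(E)$. It is a closed cone, and $\rho^{-1}(\varphi(E))=\bigcup_{w\in S}w\tilde E$.

We use the following case of the Fulton–Hansen connectedness theorem [FH], which holds in every characteristic: *under a surjective morphism from an irreducible projective variety to a projective space, the preimage of a line is connected.* Applied to $\mathrm{Proj}\,B\to\mathbb P(\mathfrak g)$, it shows that the projectivization of $\bigcup_w w\tilde E$ is connected.

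Let $S'$ be generated by those $w$ for which $w\tilde E$ and $\tilde E$ meet away from the vertex. The closed cones $S'\tilde E$ and $(S\setminus S')\tilde E$ meet at most in the vertex. By connectedness, $S'=S$.

Let $w$ be one of these generators. Since $\rho$ is $S$-invariant and injective on $\tilde E$, the element $w$ fixes $\nu(\varphi,\varphi(t))$ for some $0\ne t\in E$. If $t$ generates $\mathfrak t$, applying $\eta$ gives $w=1$. Otherwise $t$ generates some $\ker\alpha$, and Lemma 3.2 gives $w\in S_{\alpha,\varphi}$. ∎

## 4. Invariant subtori and ideals

Let $\mathfrak s$ be an $S$-stable subtorus and $\chi$ an $S$-invariant character of $\mathfrak s$. By Lemma 2.2,
$$P_\chi=\prod_{\lambda|_{\mathfrak s}=\chi}(T^q-\tilde\lambda)$$
and the complementary factor $P'=P/P_\chi$ are polynomials on $k\times\mathfrak g$. The polynomial $P_\chi$ is homogeneous of degree $d=q|\mathfrak s^\perp|$.

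**Lemma 4.1.** *$P_\chi$ is invariant under translation by the span of the vectors $(\chi(s),\varphi(s))$, where $s\in\mathfrak s$ and $\varphi\in\mathcal X$.*

*Proof.* Every element of $\mathfrak s$ is a sum of two generators. So it suffices to treat $y=(\chi(s),\varphi(s))$ with $s$ a generator. Then $\lambda(s)=\chi(s)$ holds exactly when $\lambda|_{\mathfrak s}=\chi$. Hence $P'(y)\neq0$, and the matrix $T-x_M$ has corank $d$ at $y$.

Its determinant $P$ therefore vanishes to order at least $d$ at $y$, and so does $P_\chi$. Thus the polynomial $u\mapsto P_\chi(y+u)$ has no terms of degree less than $d$. Its only remaining part, that of degree $d$, is $P_\chi(u)$. ∎

Differentiating with (2.1) gives the following statement, for a subspace $U\subseteq\mathfrak g$ and $t\in\mathfrak t$:
$$\text{if }\varphi(t)+U\text{ is independent of }\varphi\in\mathcal X,\text{ then }[\mathfrak g,\varphi(t)]\subseteq U\text{ for all }\varphi\in\mathcal X.\tag{4.1}$$

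*Proof of Theorem A(2).* One direction is (F3). Conversely, let $\mathfrak s$ be $S$-stable and put $\mathfrak n=\sum_{\varphi\in\mathcal X}\varphi(\mathfrak s)$. By (4.1) this is an ideal. It is spanned by toral elements, so it is a $p$-ideal.

Let $t\in\mathfrak t\cap\mathfrak n$. Lemma 4.1 with $\chi=0$ gives
$$\prod_{\lambda\in\mathfrak s^\perp}(T-\lambda(t))^q=P_0(T,t)=P_0(T,0)=T^d .$$
Hence $t\in\mathfrak s$. ∎

*Proof of Theorem A(3).* The algebra $\mathfrak i$ is normalized by $\mathfrak h$, and $\mathfrak g=\mathfrak h+\mathfrak i$. So $\mathfrak i$ is a $p$-ideal with nilpotent quotient, and (F3) gives $[S,V]\subseteq\mathfrak i$.

For the converse, let $\mathfrak j$ be the $k$-span of all $\varphi(v)-v$ with $\varphi\in\mathcal X$ and $v\in V$. By (4.1), it contains every $[\mathfrak g,\varphi(\mathfrak t)]$. So $\mathfrak j$ is an ideal containing all root spaces. Jacobson's formula gives $(\varphi(v)-v)^{[p]}\equiv\varphi(v)-v\pmod{\mathfrak j}$. Hence $\mathfrak j$ is a $p$-ideal, and $\mathfrak i\subseteq\mathfrak j$.

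Suppose $\lambda\in\Lambda$ vanishes on $[S,V]$, so that $\lambda$ is $S$-invariant. Apply Lemma 4.1 with $\mathfrak s=\mathfrak t$ and $\chi=\lambda$. It shows that $T^q-\hat\lambda(x)$ is invariant under translation by $0\times\mathfrak j$. Thus $\hat\lambda$ vanishes on $\mathfrak j$. Since $\hat\lambda(t)=\lambda(t)^q$ on $\mathfrak t$, the character $\lambda$ vanishes on $V\cap\mathfrak i$. ∎

*Proof of Theorem A(4).* Put $\mathfrak s=\mathfrak t\cap\mathfrak n$. The kernel acts trivially on $\mathfrak s$ and on $\mathfrak t/\mathfrak s$, so it is an elementary abelian $p$-group. A pseudo-reflection preserving $\mathfrak s$ acts trivially on at least one of these two spaces. By part (1), the image is therefore the product of its two projections. It remains to show that each projection is onto.

Let $u\in S(\mathfrak n,\mathfrak s)$ and let $s$ generate $\mathfrak s$. Consider the elements $\psi(s)$, where $\psi$ runs over the component of the inclusion in the variety of embeddings $\mathfrak s\to\mathfrak n$. They form a connected set containing $s$ and $us$. Their eigenvalues on $M$ lie in the finite set $\{\lambda(s):\lambda\in\Lambda\}$.

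Lemma 2.2 now gives $f(s^{[q]})=f(us^{[q]})$ for all $f\in k[\mathfrak t]^S$. Invariants of a finite group separate orbits, so $us^{[q]}=ws^{[q]}$ for some $w\in S$. Since $s^{[q]}$ generates $\mathfrak s$, we get $u=w|_{\mathfrak s}$.

For the second projection, apply Lemma 2.1 to $\bar{\mathfrak g}=\mathfrak g/\mathfrak n$ with the same $q$. It identifies $S(\bar{\mathfrak g})$ with the Galois group of a polynomial $\bar\Pi$ over $k(\bar{\mathfrak g})$. This Galois group is unchanged over the purely transcendental extension $k(\mathfrak g)$.

By (F3), reduction modulo $\mathfrak n$ maps $\mathcal V$ to the corresponding variety for $\bar{\mathfrak g}$, compatibly with $\eta$. So the roots of $\bar\Pi$ in $k(\mathcal V)$ are the $\tilde\lambda$ with $\lambda\in\mathfrak s^\perp$. Its Galois group over $k(\mathfrak g)$ is thus the image of $S$ in $\mathrm{Aut}_p(\mathfrak t/\mathfrak s)$. Comparing orders finishes the proof. ∎

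*Proof of Theorem A(5) and Corollary D(1), (2).* A restricted composition series is a chain of $p$-subalgebras, each a $p$-ideal in the next, whose factors have no proper nonzero $p$-ideals. Abelian factors have trivial toral stabilizer.

The nonabelian algebras without proper nonzero $p$-ideals are exactly the $L_p$ with $L$ simple. Indeed, such an algebra is centreless and is the $p$-closure of any minimal ideal $L$. Every ideal of $L$ is then an ideal of the whole algebra, so $L$ is simple. Conversely, every nonzero ideal of $L_p$ contains $L$.

By part (2), $S(L_p)$ is irreducible. Since $L_p$ is not nilpotent, it has a root, so $\mathfrak i=L_p$ and $V\neq0$. By part (3), $S(L_p)\neq1$. An irreducible linear group in characteristic $p$ has no nontrivial normal $p$-subgroup. Induction using part (4) now proves part (5), and D(1) follows.

By part (3), $S=1$ exactly when $\mathfrak t\cap\mathfrak i=0$. By (F3) this means $\mu(\mathfrak i)=0$, which proves D(2). ∎

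### The groups of the 1-sections

Let $\mathfrak i_\alpha$ be the $p$-subalgebra generated by the $\mathfrak g_{i\alpha}$ with $i\in\mathbb F_p^\times$. Put
$$V_\alpha=V\cap\mathfrak i_\alpha,\qquad \Delta_\alpha=\det S_\alpha,\qquad r_{\alpha,v}(t)=t+\alpha(t)v.$$
Then
$$S_\alpha=\{r_{\alpha,v}:v\in V_\alpha,\ 1+\alpha(v)\in\Delta_\alpha\}.\tag{4.2}$$

To see this, note that each element of $S_\alpha$ is some $r_{\alpha,v}$. By Theorem A(3) for $\mathfrak g(\alpha)$, the vectors $v$ that occur span $V_\alpha$. Those with $\alpha(v)=0$ form an additive group $U$, hence a subspace of $V$.

If $\Delta_\alpha=1$, then $V_\alpha=U$. Otherwise $S_\alpha$ is generated by the $r_{\alpha,u}$ with $u\in U$ and one element $r_{\alpha,v_0}$ with $\alpha(v_0)\ne0$, so $V_\alpha=U\oplus\mathbb F_pv_0$. In both cases $U=V_\alpha\cap\ker\alpha$. Both sides of (4.2) therefore have $|U||\Delta_\alpha|$ elements, which proves the formula.

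This argument and Corollary D(1) also give
$$\mathfrak g(\alpha)\text{ is not solvable}\iff\Delta_\alpha\ne1\iff\alpha(V_\alpha)\neq0.\tag{4.3}$$

## 5. Simple Lie algebras

Let $p>3$, let $L$ be simple, and let $\mathfrak g=L_p$. Since $[\mathfrak g,\mathfrak g]\subseteq L$, the root spaces $\mathfrak g_\alpha=L_\alpha$ lie in $L$. Put $L(\alpha)=L\cap\mathfrak g(\alpha)$. We write $W(1)$ for the Witt algebra and $H(2)$ for the restricted simple algebra $H(2;\underline1)^{(2)}$.

We quote three theorems.

* **(Q1)** [PS, Corollary 3.7] For each root $\alpha$, the algebra $L(\alpha)/\mathrm{rad}\,L(\alpha)$ is $0$, $\mathfrak{sl}_2$ or $W(1)$, or it contains $H(2)$ as an ideal of codimension at most one. The root is called *solvable*, *classical*, *Witt* or *Hamiltonian* accordingly.
* **(Q2)** [PS, Theorems C and D] If all roots of some torus of maximal dimension are solvable or classical, then $L$ is classical, a Block algebra $L(A,0,f)$, or $\mathsf S(m;\underline n;\Phi(\tau))^{(1)}$ with $m\ge3$.
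* **(Q3)** [M1] For odd $p$, an irreducible subgroup of $\mathrm{SL}_\mu(\mathbb F_p)$, $\mu\geq2$, generated by transvections is $\mathrm{SL}_\mu(\mathbb F_p)$ or a symplectic group $\mathrm{Sp}_\mu(\mathbb F_p)$.

**Lemma 5.1.** *If $S$ contains a transvection, then its transvections generate $\mathrm{SL}(V)$ or a symplectic group $\mathrm{Sp}(V)$.*

*Proof.* Let $R$ be the normal subgroup they generate. Since $S$ is irreducible, Clifford's theorem shows that $V$ is a direct sum of simple $R$-modules of equal dimension. This dimension is at least two, because $R$ has an element of order $p$.

Let $U$ be a simple summand and $r\in S$ a pseudo-reflection. Then $rU\cap U\neq0$, so $rU=U$. By Theorem A(1), $U$ is $S$-stable, and hence $U=V$. Now apply (Q3). ∎

### 5.1. Witt and Hamiltonian roots

**Proposition 5.2.** *If some root $\alpha$ is Witt or Hamiltonian, then $S=\mathrm{GL}(V)$.*

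*Proof.* **Step 1: choice of torus.** Let $\mathfrak q$ be the ideal $W(1)$ or $H(2)$ of $L(\alpha)/\mathrm{rad}\,L(\alpha)$, with its standard grading $\bigoplus_{i\ge-1}\mathfrak q^i$. In both cases $\mathfrak q$ contains $W(1)$ as a graded $p$-subalgebra. For $H(2)$, the element $e_i=x^{i+1}\partial$ goes to the Hamiltonian $x^{i+1}y$, where $\{y,x\}=1$ [BFS, Lemma 4.3].

The centralizer of $e_0$ in $\mathfrak q$ lies in $ke_0\oplus\mathfrak q^{\ge1}$. An element of this centralizer is $p$-nilpotent exactly when it lies in $\mathfrak q^{\ge1}$.

Let $\mathfrak a$ be the sum of $\ker\alpha$ and the $p$-closure of $L(\alpha)$ in $\mathfrak g$. Every ideal of $L(\alpha)$ is $\mathfrak a$-stable. We therefore obtain a restricted homomorphism $\sigma:\mathfrak a\to\mathrm{Der}\,\mathfrak q$. It kills $\ker\alpha$, and its image contains $\mathfrak q$ as a $p$-ideal.

Choose a semisimple preimage of $e_0$. Together with $\ker\alpha$ it generates a torus of dimension $\mu$. Replace $\mathfrak t$ by this torus, and define $\alpha$ on it by $\sigma(t)=\alpha(t)e_0$. This does not change $\ker\alpha$, $L(\alpha)$ or $\mathfrak a$. For $i\ne0$, the map $\sigma$ now sends $L_{i\alpha}$ onto the $i$-eigenspace of $\mathrm{ad}\,e_0$ in $\mathfrak q$.

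**Step 2: determinants.** By Theorem A(4), $S(\mathfrak a,\mathfrak t)$ maps onto $S(\sigma(\mathfrak a),ke_0)$. The latter contains $S(W(1),ke_0)=\mathbb F_p^\times$, by (F2) and [BFS, Theorem A]. Since $S(\mathfrak a,\mathfrak t)\subseteq S_\alpha$, we get $\Delta_\alpha=\mathbb F_p^\times$. This settles the case $\mu=1$. From now on assume $\mu\ge2$.

**Step 3: $S$ contains a transvection.** Suppose it does not. By (4.2), $V_\gamma\cap\ker\gamma=0$ for every $\gamma\ne0$, so $\dim V_\gamma\le1$.

Moreover, $V_\beta\cap V_\gamma=0$ whenever $\beta$ and $\gamma$ are linearly independent. Otherwise $S$ would contain two diagonalizable pseudo-reflections with the same moved line $\ell$ and different fixed hyperplanes. These do not commute. Their commutator is trivial on $\ell$ and on $V/\ell$, so it is a transvection.

Call $x\in L_\gamma$, $\gamma\neq0$, *null* if every element of $[x,L_{-\gamma}]$ is $p$-nilpotent. Related subspaces are a standard tool in the classification theory; compare [BW].

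> *Claim.* If $x\in L_\gamma$ is null, $y\in L_\beta$, and $\beta,\gamma$ are linearly independent, then $[x,y]$ is null.

Put $\delta=\beta+\gamma$ and take $z\in L_{-\delta}$. Consider the identity
$$[x,[y,z]]+[y,[z,x]]+[z,[x,y]]=0$$
in $\mathfrak h$. The first term is $p$-nilpotent. The second lies in the $p$-ideal $\mathfrak h\cap\mathfrak i_\beta$ of $\mathfrak h$. So the third term $c$ satisfies $c^{[q]}\in\mathfrak i_\beta$. Also $c^{[q]}\in\mathfrak t\cap\mathfrak i_\delta$. Hence $c^{[q]}\in kV_\beta\cap kV_\delta=0$, which proves the claim.

For $x\in L_{i\alpha}$ and $y\in L_{-i\alpha}$ with $i\ne0$, the element $[x,y]_s$ lies in $kV_\alpha$, on which $\sigma$ is injective. So $x$ is null exactly when $\sigma([x,L_{-i\alpha}])\subseteq\mathfrak q^{\ge1}$. In particular, the null vectors in $L_\alpha$ form a subspace.

Choose $u\in L_{2\alpha}$ and $v\in L_{-\alpha}$ with $\sigma(u)=e_2$ and $\sigma(v)=e_{-1}$. Then $u$ is null, because $[e_2,\mathfrak q]\subseteq\mathfrak q^{\geq1}$. But $[v,u]$ is not null, because $\sigma([v,[v,u]])=6e_0\neq0$.

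Put $J=\sum_{\beta\notin\mathbb F_p\alpha}L_\beta$. It is nonzero, since $\mu\ge2$ and $\mathfrak t$ acts faithfully on $L$. The subspace $J+[J,J]$ is an ideal, so it equals $L$. Thus $v$ is a sum of brackets $[y,z]$ with $y\in L_\beta$, $z\in L_{-\alpha-\beta}$ and $\beta\notin\mathbb F_p\alpha$. For each of them,
$$[[y,z],u]=[y,[z,u]]-[z,[y,u]].$$
By the claim, $[z,u]$ and $[y,u]$ are null. The pairs $(\beta,\alpha-\beta)$ and $(-\alpha-\beta,2\alpha+\beta)$ are linearly independent, so the claim shows that both terms on the right are null. Hence $[v,u]$ is null, a contradiction.

**Step 4.** By Lemma 5.1, $S$ has a normal subgroup $\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$. These groups coincide when $\mu=2$.

For $\mu\geq4$, a pseudo-reflection normalizing $\mathrm{Sp}(V)$ is a similitude. It fixes pointwise a hyperplane on which the form is nonzero, so it is an isometry and has determinant one. Step 2 therefore excludes this case. So $S\supseteq\mathrm{SL}(V)$, and Step 2 gives $S=\mathrm{GL}(V)$. ∎

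### 5.2. The two exceptional families

Let $A$ be a finite $\mathbb F_p$-vector space and $\mathcal O=k[A]$ its group algebra, with basis $e^\alpha$. The torus $\mathfrak t=\mathrm{Hom}(A,k)$ acts by $d(e^\alpha)=\alpha(d)e^\alpha$. It has maximal dimension in $\mathrm{Der}\,\mathcal O\cong W(\dim A)$, and its character group is $A$.

Both families can be written as
$$L=\bigoplus_{\alpha\ne0}e^\alpha D_\alpha\subseteq\mathrm{Der}\,\mathcal O,\qquad D_{i\alpha}=D_\alpha\subseteq\ker\alpha\quad(i\in\mathbb F_p^\times),\tag{5.1}$$
where the subspaces $D_\alpha\subseteq\mathfrak t$ together separate the points of $A$.

*Block algebras.* Take $d_\alpha=f(\alpha,\cdot)$, $D_\alpha=kd_\alpha$ and $u_\alpha=e^\alpha d_\alpha$.

*Special algebras.* Put $\tau_i=p^{n_i}-1$. We use the normal form theorem for volume forms [Wi; St, §6.3]. By that theorem, $\mathsf S(m;\underline n;\Phi(\tau))^{(1)}$ is isomorphic to the derived algebra of the annihilator in $W(m;\underline n)$ of $g\,dx_1\wedge\dots\wedge dx_m$. Here $g$ may be any unit of the divided power algebra $\mathcal O(m;\underline n)$ whose coefficient of $x^{(\tau)}$ is nonzero.

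Choose $g=\prod_i(1+x_i^{(\tau_i)})^{-1}$. The derivations $d_i=(1+x_i^{(\tau_i)})\partial_i$ commute, annihilate the form, and are an $\mathcal O(m;\underline n)$-basis of $W(m;\underline n)$. For $\zeta\in\mathbb F_{p^{n_i}}$, the element $\sum_{a=0}^{\tau_i}\zeta^ax_i^{(a)}$ is an eigenvector of $d_i$ with eigenvalue $\zeta$. Products of these elements identify $\mathcal O(m;\underline n)$ with $k[A]$, where $A=\bigoplus_i\mathbb F_{p^{n_i}}$.

Put $D=\sum_ikd_i$. For $d\in D$, the divergence of $e^\alpha d$ is $\alpha(d)e^\alpha$. So the annihilator is $D\oplus\bigoplus_{\alpha\ne0}e^\alpha D_\alpha$ with $D_\alpha=D\cap\ker\alpha$. Since $[e^\alpha D_\alpha,e^{-\alpha}D_\alpha]=0$, its derived algebra is (5.1), with $\dim D_\alpha=m-1$.

**Proposition 5.3.** *For these algebras, $S=\mathrm{Sp}(A,f)$ if $L$ is a Block algebra with $f$ rational, and $S=\mathrm{SL}(V)$ otherwise.*

*Proof.* If $\alpha(d)=0$, then $(e^\alpha d)^p=d^p$. It follows that $\mathfrak g=L_p=L\oplus\mathfrak t$, and that $kV_\alpha$ is the torus generated by $D_\alpha$.

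By (F4), for every $\varphi\in\mathcal X$ we have
$$C_{\mathfrak g}(\varphi(\mathfrak t))=\varphi(\mathfrak t),\qquad L\cap\varphi(\mathfrak t)=0.\tag{5.2}$$
Let $x\neq0$ be a root vector of weight $i\alpha$ with respect to $\varphi$. Then $x^{[p]}$ lies in $\varphi(\mathfrak t)$ and commutes with $x$, so it lies in $\varphi(\ker\alpha)$. Hence
$$(L\cap\mathfrak g_\varphi(\alpha))\oplus\varphi(\ker\alpha)$$
is a $p$-subalgebra containing all root spaces of $\mathfrak g_\varphi(\alpha)$. By (4.3) for the torus $\varphi(\mathfrak t)$, every element of $S_{\alpha,\varphi}$ has determinant one.

By Theorem 3.1, $S$ is generated by transvections. By Lemma 5.1, it is $\mathrm{SL}(V)$ or a symplectic group.

Suppose $S$ is symplectic. The fixed hyperplane of a symplectic transvection determines its moved line, so $\dim V_\alpha\le1$ for all $\alpha$. This excludes the special algebras, where $\dim D_\alpha\geq2$.

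For a Block algebra it says that $f(\alpha,A)$ is an $\mathbb F_p$-line in $k$ for each $\alpha\ne0$. The lines for $\alpha$ and $\beta$ agree when $f(\alpha,\beta)\ne0$. Any two nonzero elements of $A$ pair nontrivially with a common third element, since $A$ is not a union of two proper subgroups. So all the lines agree, and $f$ is rational.

It remains to prove that $S$ preserves $f$ when $f$ is rational. After rescaling, assume that $f$ is $\mathbb F_p$-valued. Give $\mathcal O$ the Poisson bracket $\{e^\alpha,e^\beta\}=f(\alpha,\beta)e^{\alpha+\beta}$, and put $H_a=\{a,\cdot\}$. Then $L=\{H_a:a\in\mathcal O\}$, and $\mathfrak g$ acts by derivations of both the product and the bracket. Define
$$\theta:\mathcal O\to(\mathrm{Der}\,\mathcal O)/L,\qquad\theta(a)=H_a^p-a^{p-1}H_a+L .$$

This map is $p$-semilinear. Additivity follows from Jacobson's formula and the identity underlying the Cartier operator:
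$$(a+b)^{p-1}H_{a+b}-a^{p-1}H_a-b^{p-1}H_b=H_{C(a,b)},\qquad C=\frac{(X+Y)^p-X^p-Y^p}{p}\in\mathbb Z[X,Y].$$
Since $\theta(e^\alpha)=d_\alpha^p-d_\alpha+L=0$, we have $\theta=0$.

By (F4), the weight spaces of $\mathcal O$ form line bundles on $\mathcal X$. Let $\mathcal X'$ be the open set on which none of these lines lies in the maximal ideal of $\mathcal O$. It contains $\iota w$ for every $w\in S$.

For $\varphi\in\mathcal X'$, let $b^\alpha$ be the vector of weight $\alpha$ and augmentation $1$. Then
$$b^\alpha b^\beta=b^{\alpha+\beta},\qquad\{b^\alpha,b^\beta\}=f_\varphi(\alpha,\beta)b^{\alpha+\beta}.$$
Here $f_\varphi$ is alternating and biadditive, and it depends regularly on $\varphi$.

We have $H_{b^\alpha}=b^\alpha d$, where $d\in\varphi(\mathfrak t)$ has eigenvalues $f_\varphi(\alpha,\cdot)$. The equation $\theta(b^\alpha)=0$ says that $d^p-d\in L$. By (5.2), $d^p=d$. Thus $f_\varphi$ is $\mathbb F_p$-valued, and so it is constant on the irreducible variety $\mathcal X'$. Comparing $\varphi=\iota$ with $\varphi=\iota w$ shows that every $w\in S$ preserves $f$.

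Since $S$ is special linear or symplectic, it equals $\mathrm{Sp}(A,f)$. ∎

*Proof of Theorem B.* A classical $L$ is the quotient by its centre of the Lie algebra of a simply connected simple algebraic group. That Lie algebra has the Weyl group as its toral stabilizer [Fa, Theorem 4.7]. By Theorem A(4), $S(L)$ is the quotient of the Weyl group by a normal $p$-subgroup. A Weyl group has no nontrivial normal $p$-subgroup for $p>3$, which gives the first row.

Proposition 5.3 gives the next three rows. By (Q1) and (Q2), every other simple algebra has a Witt or Hamiltonian root, so Proposition 5.2 applies. ∎

*Proof of Corollary D(3).* By (F4), it suffices to show that $S$ is transitive on $\Lambda\setminus\{0\}$. For $p>3$ this follows from Theorem B.

For $p=2$, Theorem A shows that $S$ is a nontrivial irreducible group generated by transvections. By [M2], such a group is either $\mathrm{SL}(V)$ or contained in a symplectic group $\mathrm{Sp}(V)$. The second alternative is impossible for odd $\mu$. ∎

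## 6. The restriction theorem for contact algebras

Let $p\geq3$ and $\mathfrak g=K(2r+1)=\bigoplus_{i\ge-2}\mathfrak g^i$, so that $\mu=r+1$. We use these facts from [BFS].

* $S=\mathrm{GL}(V)$, and hence $\mathcal X=\mathcal T$ (Theorem A there).
* $G$ preserves $\mathfrak g^{\geq0}$ (Theorem 3.1).
* The tori of dimension $\mu$ contained in $\mathfrak g^{\ge0}$ form one $G$-orbit (Theorem 3.2(1)).
* The union of all tori of dimension $\mu$ is dense in $\Sigma$ (Lemma 1.6).

The following lemma replaces the dense orbit used in [BFS].

**Lemma 6.1.** $k[\mathcal X]^G=k$.

*Proof.* The $G$-variety $\mathcal X$ does not depend on the choice of $\mathfrak t$, so take $\mathfrak t\subseteq\mathfrak g^0\cong\mathfrak{sp}_{2r}\oplus k$. Let $\mathcal X^-$ be the component through $\iota$ of the variety of embeddings into $\mathfrak b=\mathfrak t\oplus\mathfrak g^{<0}$. By (F1) and the conjugacy statement above,
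$$\dim\mathcal X^-=\dim[\mathfrak t,\mathfrak g^{<0}],\qquad\dim G\iota=\dim[\mathfrak t,\mathfrak g^{\ge0}].$$
These dimensions add up to $\dim\mathcal X$.

Consider the action map $G\times\mathcal X^-\to\mathcal X$. If $g\psi=\iota$, then $\psi(\mathfrak t)\subseteq\mathfrak b\cap\mathfrak g^{\ge0}=\mathfrak t$, which leaves finitely many possibilities for $\psi$. So the fibre over $\iota$ has the same dimension as the stabilizer of $\iota$. By the fibre dimension theorem, the action map is dominant.

The grading defines a one-parameter subgroup of $G$. It contracts $\psi\in\mathcal X^-$ to $\mathrm{pr}\circ\psi$, where $\mathrm{pr}:\mathfrak b\to\mathfrak t$ is the projection. The map $\mathrm{pr}\circ\psi$ lies in the finite set $\mathrm{End}(V)$, so it equals $\iota$ by connectedness. Every $G$-invariant regular function is therefore constant on $\mathcal X^-$, and hence on $\mathcal X$. ∎

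**Lemma 6.2.** *The map $(\varphi,x)\mapsto\varphi^{-1}(x_s)$ is a morphism on a dense open subset of $\mathcal V$.*

*Proof.* The condition $\varphi(\mathfrak t)\cap\mathfrak g^{\ge0}=0$ is open. We first check that it can be met.

In the notation of [BFS, §3], put $y_i=-2x_{r+i}$ and $z=x_{2r+1}-\sum_{i=1}^rx_ix_{r+i}$. The contact form becomes $dz-\sum_i y_i\,dx_i$. The vector fields
$$(1+z)\partial_z+\sum_iy_i\partial_{y_i},\qquad(1+x_i)\partial_{x_i}-y_i\partial_{y_i}\quad(1\le i\le r)$$
are commuting toral contact fields. They lie in $\mathfrak g$, because the quotient of the full contact algebra by $\mathfrak g$ is $p$-nilpotent. Their values at the origin are linearly independent. So they span a torus of dimension $\mu$ that meets $\mathfrak g^{\ge0}$ trivially.

Let $\varphi$ satisfy the open condition, and put $\mathfrak c=C_{\mathfrak g}(\varphi(\mathfrak t))$. We have $\dim\mathfrak g^{-2}=1$, and the bracket induces a symplectic form on the $2r$-dimensional space $\mathfrak g^{\ge-1}/\mathfrak g^{\ge0}$.

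The image of $\varphi(\mathfrak t)\cap\mathfrak g^{\ge-1}$ in this space has dimension at least $r$. The image of $\mathfrak c\cap\mathfrak g^{\ge-1}$ is orthogonal to it, so has dimension at most $r$. Thus $\mathfrak c\cap\mathfrak g^{\geq0}$ has codimension at most $r+1$ in $\mathfrak c$, and
$$\mathfrak c=\varphi(\mathfrak t)\oplus(\mathfrak c\cap\mathfrak g^{\ge0}).$$

The second summand is a $p$-subalgebra without nonzero semisimple elements, so its elements are $p$-nilpotent. For $x\in\mathfrak c$, the element $\varphi^{-1}(x_s)$ is therefore the unique solution $t$ of the linear equation $\varphi(t)\equiv x\pmod{\mathfrak g^{\ge0}}$. By Cramer's rule it depends regularly on $(\varphi,x)$. ∎

*Proof of Theorem C.* Let $F\in k[\Sigma]^G$. By Lemma 6.1, $F(\varphi(t))=F(t)$ for all $\varphi\in\mathcal X$ and $t\in\mathfrak t$. Hence $F|_{\mathfrak t}$ is $\mathrm{GL}(V)$-invariant, and it determines $F$ by density. So restriction is well defined and injective.

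For surjectivity we use normality, as [BFS] do for type $S$. Let $f\in k[\mathfrak t]^S$. By Lemmas 6.2 and 2.1, the formula $F=f(\varphi^{-1}(x_s))$ defines an element of $k(\mathcal V)^S=k(\mathfrak g)$.

Write $f$ as a polynomial in a basis of $\Lambda$. Let $f_1\in k[\mathfrak t]^S$ be obtained by raising its coefficients to the $q$-th power. Then $F^q=\hat f_1$, which lies in $k[\mathfrak g]^G$ by Lemma 2.2. Since $k[\mathfrak g]$ is integrally closed and $q$-th roots are unique, $F\in k[\mathfrak g]^G$.

Finally, for $t\in\mathfrak t$ we have $F(t)^q=f_1(t^{[q]})=f(t)^q$. Thus $F|_{\mathfrak t}=f$. ∎
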